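# The ProSparse phase transition by inserting and deleting zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Oñativia and Dragotti proved a sharp phase transition for the sparse recovery algorithm ProSparse. We give a short counting proof. Let $\Delta$ be the length of the longest run of zeros in a uniformly random binary word of length $N$ with $K$ ones, and put $\lambda=(K+1)(1-K/N)^s$. Deleting $s$ zeros shows that $\mathbf P(\Delta\ge s)\le\lambda$. Inserting $s$ zeros shows that $\mathbf P(\Delta<s)\le1/\lambda$. The phase transition follows by computing $\log\lambda$.

## 1. The theorem

### Setting

As in [1], let $\Psi=(\xi_m^n)$ be an $N\times M$ Vandermonde matrix, with $M\ge N$. Its nodes are distinct and, as Prony's method requires, nonzero. Let $\Phi$ be an $N\times N$ basis matrix of bandwidth $b$, so that $\Phi_{nm}=0$ when $|n-m|>b$. We observe
$$y=\Psi x_1+\Phi x_2,$$
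where $x_1$ has $P$ nonzero entries and $x_2$ has $K$. The support of $x_1$ is arbitrary. The support $S$ of $x_2$ is a uniformly random $K$-subset of $\{0,\dots,N-1\}$.

ProSparse [1, 2] examines every window of $2p$ consecutive samples, for every $p<N/2$. It uses Prony's method to seek a $p$-sparse vector $u$ with $\Psi u=y$ on the window, and forms the candidate $(u,\Phi^{-1}(y-\Psi u))$. It *recovers* $x=(x_1,x_2)$ if $x$ is among the candidates. Prony's classical method returns $x_1$ from any $2P$ consecutive entries of $\Psi x_1$ (see [2, §II]). Hence, for $P<N/2$,
$$\text{ProSparse recovers }x\iff \Phi x_2\text{ vanishes at some }2P\text{ consecutive positions}.\tag{1}$$

For its negative result, [1, Example 2] assumes that $\Phi$ has nonzero diagonal, and takes for granted that the sample at each position of $S$ is then corrupted. In other words, the local atoms do not cancel. We state this convention explicitly, in a weaker form:

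> **(NC)** Every element of $S$ is within distance $b$ of a position where $\Phi x_2$ is nonzero.

No column of $\Phi$ is zero. So (NC) always holds when $b=0$, and for every $b$ and $S$ it holds for almost all amplitudes. Section 4.2 shows that (NC) can be dropped from the theorem below when $\delta<1$, and that without it the statement is false when $\delta=1$.

**Theorem** ([1, Proposition 2]). *Fix $b\ge0$, $0<\delta\le1$ and $\alpha,\beta>0$, with $\alpha<1$ if $\delta=1$. Let*
$$K=\lfloor\alpha N^\delta\rfloor,\qquad P=\lfloor\beta N^{1-\delta}\log N\rfloor,\qquad
\beta_c=\begin{cases}\dfrac{\delta}{2\alpha},&\delta<1,\\[2mm] \dfrac{-1}{2\log(1-\alpha)},&\delta=1.\end{cases}$$
*As $N\to\infty$, the probability that ProSparse recovers $x$ tends to $1$ if $\beta<\beta_c$. Under (NC), it tends to $0$ if $\beta>\beta_c$.*

### Previous work

The theorem is a statement about the largest gap of a random subset. The harder half is to show that a long gap exists. In [1] this is done with a generating function for the exact distribution, a bound on one of its coefficients, and Stirling's inequalities. The other half is a union bound, estimated separately for $\delta<1$ and $\delta=1$. The second case uses an integral comparison and a Taylor expansion.

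I know of no other published proof of the theorem itself, but the gap problem is classical. Holst [3] found exact formulas and a Poisson limit for the number of long gaps, with essentially the parameter $\lambda$ used here (see Huillet [4, §3]). Longest runs in independent trials were studied in [5, 6]. Bevan and Threlfall [7] obtain thresholds for uniform random compositions, including thresholds for the largest part, by transfer from independent geometric variables. Section 3 compares the proofs that these standard methods give with ours.

### What is new

The new step is an injection that proves the harder half. It gives
$$\mathbf P(\Delta<s)\le\frac{1}{(K+1)(1-K/N)^s}$$
for all $1\le K<N$ and $s\ge1$. This is exactly the reciprocal of the union bound for the opposite event, so one limit settles both halves of the theorem in both regimes.

The union bound is already in [1]. Counting by modifying an object is a standard device, and enlarging parts of compositions appears, for instance, in [8]. I have not seen the injection below used for this bound.

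## 2. The proof

A binary word with $K$ ones has $K+1$ *gaps*. These are the possibly empty runs of zeros before, between and after the ones. Let $\Delta$ be the length of the longest gap.

**Lemma.** *Let $1\le K<N$ and $s\ge1$ be integers, and put $r=1-K/N$ and $\lambda=(K+1)r^s$. For a uniformly random word of length $N$ with $K$ ones,*
$$\mathbf P(\Delta\ge s)\le\lambda\qquad\text{and}\qquad\mathbf P(\Delta<s)\le1/\lambda .$$

*Proof.* Let $W_n=\binom nK$ be the number of words of length $n$ with $K$ ones, with $W_n=0$ for $n<K$. The ratio $W_{n-1}/W_n=1-K/n$ is at most $r$ for $K\le n\le N$, and at least $r$ for $n\ge N$. Therefore $W_{N-s}\le r^sW_N$ and $W_{N+s}\le r^{-s}W_N$.

*Delete.* From a word of length $N$ with $\Delta\ge s$, delete $s$ zeros in the first gap of length at least $s$. The result and the index of that gap determine the original word. So
$$\#\{\Delta\ge s\}\le(K+1)W_{N-s}\le(K+1)r^sW_N .$$

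*Insert.* In a word of length $N$ with $\Delta<s$, insert $s$ zeros into any one of the $K+1$ gaps. The result has exactly one gap of length at least $s$, so it determines both the chosen gap and the original word. So
$$(K+1)\,\#\{\Delta<s\}\le W_{N+s}\le r^{-s}W_N .$$

Dividing by $W_N$ gives both bounds. ∎

*Proof of the Theorem.* Apply the Lemma to the indicator word of $S$, with any integers $s\sim2P$. The quantity $N^{1-\delta}\log r$ tends to $-\alpha$ if $\delta<1$, and to $\log(1-\alpha)$ if $\delta=1$. In both cases the limit is $-\delta/(2\beta_c)$. Hence
$$\frac{\log\lambda}{\log N}=\frac{\log(K+1)}{\log N}+\frac{s}{N^{1-\delta}\log N}\cdot N^{1-\delta}\log r\ \longrightarrow\ \delta\Bigl(1-\frac\beta{\beta_c}\Bigr).$$
So $\lambda\to\infty$ if $\beta<\beta_c$, and $\lambda\to0$ if $\beta>\beta_c$. By the Lemma,
$$\mathbf P(\Delta\ge s)\longrightarrow\begin{cases}1,&\beta<\beta_c,\\0,&\beta>\beta_c.\end{cases}\tag{2}$$

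For large $N$ we have $b<P<N/2$. If $2P+2b$ consecutive positions avoid $S$, then $\Phi x_2$ vanishes at the middle $2P$ of them. Conversely, if $\Phi x_2$ vanishes at $2P$ consecutive positions, then by (NC) the middle $2P-2b$ of them avoid $S$. Thus (1) gives
$$\Delta\ge2P+2b\ \Longrightarrow\ \text{recovery}\ \Longrightarrow\ \Delta\ge2P-2b,$$
where only the second implication uses (NC). Apply (2) with $s=2P\pm2b$. ∎

This completes the proof. It applies unchanged when the bandwidth grows, provided $b=o(P)$.

## 3. Comparison with other proofs

All the routes below share the reduction to gaps and the union bound. They differ in how they bound $\mathbf P(\Delta<s)$. Write $q=W_{N-s}/W_N$ for the probability that $s$ specified positions are all zero.

| Route | What it needs |
|---|---|
| Generating function [1] | An exact coefficient formula, a coefficient bound at a well-chosen point, and Stirling's inequalities. |
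| Second moment, using the exact formulas of [3, 4] | The probability that two given gaps are long, a covariance inequality, Chebyshev's inequality, and a lower estimate for $q$. |
| Independent model, as in [5–7] | An auxiliary probability space, a bound in that space, and a conditioning or monotonicity argument to return to exactly $K$ ones. |
| Negative association [9] | The theorem that sampling without replacement is negatively associated, a partition into blocks, and a lower estimate for $q$. |
| Insertion | One injection, and the ratio $W_{n-1}/W_n$ already used for the union bound. |

The closest elementary competitor is the second moment method. It gives $\mathbf P(\Delta<s)\le1/\mu$, where $\mu=(K+1)q$ is the expected number of long gaps. The easy inequality $\mu\le\lambda$ points the wrong way here, so a further estimate must follow the variance computation.

Insertion avoids both steps. It involves no pairs of gaps, and it produces $W_{N+s}$, for which the easy inequality points the right way.

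## 4. Complements

Nothing in this section is used in Section 2.

### 4.1. The exponential rate

The proof in [1] also gives the estimate $\mathbf P(\Delta<s)\le CN(1-r^s)^{K+1}$, with an absolute constant $C$. Insertion recovers this too.

**Proposition 1.** *In the setting of the Lemma, $\mathbf P(\Delta<s)\le4N(1-r^s)^{K+1}$.*

*Proof.* Put $h=\mathbf P(\Delta<s)$ and $\rho=r^s$. Given a word with $\Delta<s$, distribute $j$ blocks of $s$ zeros among its gaps. There are $\binom{K+j}{j}$ ways to do so. Dividing each new gap length by $s$ with remainder recovers both the distribution and the word. Hence
$$h\binom{K+j}{j}\le \frac{W_{N+js}}{W_N}\le\rho^{-j}\qquad(j\ge0).$$
Multiply by $(t\rho)^j$, where $t=1-1/N$, and sum over $j$. The binomial series gives $h\,(1-t\rho)^{-(K+1)}\le N$. Since $1-\rho\ge K/N$, we have
$$1-t\rho\le1-\rho+1/N\le(1-\rho)(1+1/K).$$
Finally, $(1+1/K)^{K+1}\le4$. ∎

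### 4.2. Cancellation

**Proposition 2.** *If $\delta<1$, the Theorem holds without (NC), even when the amplitudes depend on $S$. If $\delta=1$, its negative half can fail without (NC), even when $\Phi$ has nonzero diagonal.*

*Proof.* Let $\delta<1$. Split $S$ into clusters by cutting wherever consecutive elements differ by more than $2b$. The contribution of a cluster to $\Phi x_2$ is nonzero, because $\Phi$ is invertible. It is supported within distance $b$ of the cluster, so different clusters contribute on disjoint sets.

Fix an integer $m$ with $m(1-\delta)>1$. A cluster with more than $m$ elements contains a chain $n_0<\dots<n_m$ with steps at most $2b$. There are at most $N(2b)^m$ such chains, and each lies in $S$ with probability at most $(K/N)^{m+1}$. So with probability $1-o(1)$ every cluster has at most $m$ elements.

On that event, every element of $S$ is within distance $2bm$ of a position where $\Phi x_2$ is nonzero. Recovery then forces $\Delta\ge2P-4bm$, and (2) finishes the proof.

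Now let $\delta=1$ and $1/2<\alpha<1$. Take $(\Phi v)_n=v_n-v_{n-1}$, with $v_{-1}=0$, and let $x_2$ be the indicator of $S$. A run of $2P+1$ *ones* in $x_2$ gives $2P$ consecutive zeros in $\Phi x_2$, and hence recovery. By the Lemma with zeros and ones exchanged, the probability that there is no such run is at most
$$\frac1{(N-K+1)(K/N)^{2P+1}}=N^{-1-2\beta\log\alpha+o(1)}.$$
So the recovery probability tends to $1$ for every $\beta<-1/(2\log\alpha)$. Since $\alpha>1/2$, this range extends beyond $\beta_c$. ∎

### 4.3. Circular windows

When $\Psi$ is the Fourier basis, windows may wrap around. The Theorem is unchanged. Wrapping can only help recovery, so the positive half stands.

For the negative half, recovery under (NC) forces a circular run of $2P-2b$ zeros in the indicator word of $S$. Draw the elements of $S$ one at a time and, as in [1], cut the circle at the first element drawn. What remains is a uniform word of length $N-1$ with $K-1$ ones, whose gaps are the circular gaps. The Lemma applies to this word, and $\log\lambda/\log N$ has the same limit as before.
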